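\documentclass[oneside,reqno,a4paper,12pt]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\p}{\partial}
\DeclareMathOperator{\dv}{div}

\begin{document}

\title[Singularity formation for Hall-MHD: a short proof]{A short proof of singularity formation for the incompressible Hall-MHD equations without resistivity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Chae and Weng proved that the incompressible Hall-MHD system without resistivity, viscous or inviscid, is not globally well-posed in $H^m(\R^3)$ for $m>7/2$. We deduce this from the energy identity and one virial identity, with no vorticity estimate. In the viscous case the argument gives more: every smooth, compactly supported, axisymmetric datum with swirl-free velocity and nonzero azimuthal magnetic field has finite lifespan. We also recover their statements on the symmetry axis, for both cases at once, from the Biot--Savart formula on the axis and a linear ordinary differential equation.
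\end{abstract}

\maketitle

\section{Introduction and main results}

This note concerns the breakdown of smooth solutions of the incompressible Hall-MHD system with zero resistivity on $\R^3$:
\begin{equation}\label{hmhd}
\begin{cases}
\p_t u+u\cdot\nabla u+\nabla p=j\times B+\nu\Delta u,\\
\p_t B=\nabla\times\big((u-j)\times B\big),\qquad j=\nabla\times B,\\
\dv u=\dv B=0.
\end{cases}
\end{equation}
Here $u$ is the velocity, $B$ the magnetic field and $\nu\ge0$ the viscosity. We prescribe data $(u_0,B_0)$ and fix $m>7/2$. A \emph{solution} on $[0,T)$ is a pair $(u,B)\in C([0,T);H^m)$ satisfying \eqref{hmhd}, with $p$ eliminated by the Leray projection. Thus $(u,B)\in C^1([0,T);H^{m-2})$, and $u,B$ have two bounded continuous derivatives in $x$. The \emph{lifespan} $T_*\in[0,\infty]$ is the supremum of such $T$, and is $0$ if there is no solution. We write $\|\cdot\|_q$ for the norm of $L^q(\R^3)$.

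Because of the Hall term $\nabla\times(j\times B)$, whose study goes back to Lighthill \cite{Li60}, the magnetic field follows the electron velocity $u-j$ rather than $u$. With resistivity, smooth solutions exist locally in time \cite{CDL}. Without it, Dreher, Ruban and Grauer \cite{DRG} gave numerical evidence for axisymmetric shocks, and Chae and Weng \cite{CW} proved that \eqref{hmhd} is not globally well-posed in $H^m$. Local existence within the axisymmetric class, which we do not use, is treated in \cite{JKL,Zhu}, and lower bounds for the lifespan in \cite{YZ}. Jeong and Oh \cite{JO} showed, by a much longer wave packet construction, that some $H^m$ data have no local solution at all.

The proof in \cite{CW} follows a Riccati equation along the axis, and most of the work goes into bounding $\|u_r/r\|_\infty$. For $\nu>0$ this takes a stream function, a lift to $\R^5$ and a weighted singular integral inequality from \cite{HLL}. For $\nu=0$ it takes a kernel estimate from \cite{SY}. We need none of these tools.

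Let $(r,\theta,z)$ be cylindrical coordinates with unit vectors $e_r,e_\theta,e_z$, and put $\xi=re_\theta=(-x_2,x_1,0)$. We consider divergence-free data
\begin{equation}\label{data}
u_0=u_{0r}(r,z)e_r+u_{0z}(r,z)e_z,\qquad B_0=b_{0\theta}(r,z)e_\theta,\qquad u_0,B_0\in C_c^\infty(\R^3),
\end{equation}
and set $E=\|u_0\|_2^2+\|B_0\|_2^2$. As we shall check, solutions keep this form, and the unknowns of \cite{CW}, defined by $B=\Pi\xi$ and $\nabla\times u=\Omega\xi$, satisfy
\begin{align}
\p_t\Pi+u\cdot\nabla\Pi-2\Pi\p_z\Pi&=0,\label{Pi}\\
\p_t\Omega+u\cdot\nabla\Omega+2\Pi\p_z\Pi&=\nu L\Omega,\qquad L=\p_r^2+\tfrac3r\p_r+\p_z^2.\label{Om}
\end{align}
Their initial values are denoted by $\Pi_0$ and $\Omega_0$.

For $\nu>0$, such data give global smooth solutions if the Hall term is dropped \cite{Lei} or if resistivity is added \cite{FHN}. For \eqref{hmhd} this never happens unless $B_0=0$.

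\begin{theorem}[Breakdown]\label{A}
Let $m>7/2$ and let the data be as in \eqref{data}, with $B_0\not\equiv0$. Then $T_*<\infty$ in each of the following cases:
\begin{enumerate}
\item[(i)] $\nu>0$;
\item[(ii)] $\nu=0$ and $\|\Pi_0\|_4^2\ge3E^{1/2}\|\Pi_0\|_\infty$.
\end{enumerate}
Consequently, for every $\nu\ge0$, \eqref{hmhd} is not globally well-posed in $H^m(\R^3)$.
\end{theorem}

The second theorem describes what happens on the axis. With a sufficiently large constant $C$ depending only on $\nu$, let
\[
C_*=\begin{cases}
1+C\big(\|u_0\|_{H^2}+\|B_0\|_{H^1}\|\Pi_0\|_\infty\big),&\nu>0,\\
1+C\big(\|\Omega_0\|_{L^1\cap L^\infty}+\|\Pi_0\|_{L^1\cap L^\infty}\big),&\nu=0.
\end{cases}
\]

\begin{theorem}[Singularity on the axis]\label{B}
Let $m>7/2$, $\nu\ge0$, and let the data \eqref{data} satisfy
\[
y_0:=\p_z\Pi_0(0,0)\ge4C_*^2,\qquad J_0:=\Pi_0(0,0)>0 .
\]
Then there are a time $t_0$ with $T_*\le t_0<1/y_0$ and a curve $\phi$ such that
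\begin{equation}\label{rate}
\Pi(t,0,\phi(t))=J_0,\qquad \frac1{6(t_0-t)}\le\p_z\Pi(t,0,\phi(t))\le\frac2{t_0-t}\qquad(0\le t<T_*).
\end{equation}
In particular, if the solution survives until $t_0$, then as $t\uparrow t_0$
\[
\sup_z|\p_z\Pi(t,0,z)|\to\infty,\qquad
\sup_z\big|(\p_t\Omega+u\cdot\nabla\Omega-\nu L\Omega)(t,0,z)\big|\to\infty .
\]
\end{theorem}

\begin{remark}\label{example}
One family of data meets all these hypotheses. Take an axisymmetric $\chi\in C_c^\infty(\R^3)$ with $\chi(0)=\p_z\chi(0)=1$, and let $u_0=0$, $B_0=\chi(x/\varepsilon)\xi$. Then $J_0=1$ and $y_0=1/\varepsilon$, while $C_*$ stays bounded as $\varepsilon\to0$. Also $\|\Pi_0\|_4^2=c\,\varepsilon^{3/2}$ and $E^{1/2}\|\Pi_0\|_\infty=c'\varepsilon^{5/2}$ with $c,c'>0$. So both theorems apply for small $\varepsilon$.
\end{remark}

\begin{remark}
These results contain Theorems 1.1 and 1.2 of \cite{CW}. There the thresholds for $y_0$ are $10^4C_*^2$ and $4\tilde C_*^{1/2}$, with unspecified constants depending on the same norms (take $\tilde C_*=C_*^4$), and the time $4/y_0$ is an upper bound for the lifespan. The survival proviso is also that of \cite{CW}, where it is stated in the abstract: neither proof excludes an earlier singularity off the axis. Our bounds on $T_*$ are unconditional, and uniqueness is proved rather than assumed. If \eqref{hmhd} has local $H^m$ solutions with existence time controlled by the norm, then $T_*<\infty$ forces that norm to blow up.
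\end{remark}

The estimates for $\Pi$ and $\Omega$ below, and the idea of working on the axis, come from \cite{CW} (see also \cite{Lei}). The cancellation in Lemma \ref{energy} appears in the linearized energy identity of \cite{JO}. The proof of Theorem \ref{A} adapts the virial method of Glassey \cite{Gl}, Sideris \cite{Si} and Xin \cite{Xin}, with a functional suggested by the kinetic formulation of conservation laws \cite{LPT}. We know of no earlier use of it for \eqref{hmhd}.

Section \ref{apriori} contains the a priori estimates and Section \ref{sing} the two proofs, which are independent of each other. Theorem \ref{A} needs only Subsections \ref{basic} and \ref{virial}.

\section{A priori estimates}\label{apriori}

\subsection{A priori estimates: the energy and $\Pi$}\label{basic}

\begin{lemma}\label{energy}
Solutions of \eqref{hmhd} are determined by their data, and
\begin{equation}\label{en}
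\|u(t)\|_2^2+\|B(t)\|_2^2+2\nu\int_0^t\|\nabla u\|_2^2\,ds=E .
\end{equation}
\end{lemma}

\begin{proof}
Let $(\tilde u,\tilde B)$ be a second solution, with current $\tilde\jmath$. Put $v=u-\tilde u$, $b=B-\tilde B$ and $\tilde w=\tilde u-\tilde\jmath$. Then
\begin{align*}
\p_tv+u\cdot\nabla v+v\cdot\nabla\tilde u+\nabla(p-\tilde p)&=(\nabla\times b)\times B+\tilde\jmath\times b+\nu\Delta v,\\
\p_tb+\tilde w\cdot\nabla b-b\cdot\nabla\tilde w&=\nabla\times\big((v-\nabla\times b)\times B\big).
\end{align*}
Test with $v$ and $b$ and add. The terms containing $B$ cancel, leaving
\[
\frac12\frac{d}{dt}\big(\|v\|_2^2+\|b\|_2^2\big)+\nu\|\nabla v\|_2^2
=\int(\tilde\jmath\times b-v\cdot\nabla\tilde u)\cdot v+(b\cdot\nabla\tilde w)\cdot b\;dx .
\]
Since $\tilde\jmath$, $\nabla\tilde u$ and $\nabla\tilde w$ are bounded on compact time intervals, Gronwall's lemma gives uniqueness. Taking $(\tilde u,\tilde B)=0$ gives \eqref{en}.
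\end{proof}

We use two facts about \emph{azimuthal} fields, meaning fields of the form $W_\theta(r,z)e_\theta$. First, a smooth azimuthal field $W$ equals $F\xi$ with $F(x)=\int_0^1(\p_1W_2)(sx_1,x_2,x_3)\,ds$, because $W_2=x_1F$. By Plancherel, the dilation $x_1\mapsto sx_1$ has norm at most $s^{-1/2}\max(1,s^k)$ on $H^k$. Hence
\begin{equation}\label{hardy}
\|F\|_{H^k}\le C_k\|F\xi\|_{H^{k+1}}\qquad(k>-1/2).
\end{equation}
Radial cutoffs and mollifiers extend this division by $\xi$ to all azimuthal fields in $H^{k+1}$. Second, an axisymmetric vector field $w$ satisfies $\xi\cdot\nabla w=w\cdot\nabla\xi$. If also $\dv w=0$, then
\begin{equation}\label{curl}
\nabla\times(w\times F\xi)=F\xi\cdot\nabla w-w\cdot\nabla(F\xi)=-(w\cdot\nabla F)\,\xi .
\end{equation}

\begin{lemma}\label{transport}
A solution with data \eqref{data} is axisymmetric, with $u=u_re_r+u_ze_z$ and $B=\Pi\xi$. The function $\Pi$ is a $C^1$ solution of \eqref{Pi}, its support is bounded on compact time intervals, and $\|\Pi(t)\|_q=\|\Pi_0\|_q$ for $2\le q\le\infty$.
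\end{lemma}

\begin{proof}
For each orthogonal matrix $Q$ fixing $e_z$, the map
\[
(u,B)\mapsto\big(Q^{-1}u(t,Qx),\ (\det Q)\,Q^{-1}B(t,Qx)\big)
\]
sends solutions to solutions and fixes the data. By uniqueness it fixes the solution. Rotations give axisymmetry, and reflections give $u_\theta=b_r=b_z=0$.

By \eqref{hardy}, $\Pi$ is continuous in time with values in $H^{m-1}\subset C^1$. Since $j=\nabla\Pi\times\xi+2\Pi e_z$, we have $j\cdot\nabla\Pi=2\Pi\p_z\Pi$. So \eqref{curl} with $w=u-j$ gives \eqref{Pi}, and $\p_t\Pi$ is continuous. Thus $\Pi$ is constant along the flow of the bounded $C^1$ field $u-2\Pi e_z$, which settles the support and the case $q=\infty$. For $\eta\in C^1(\R)$, \eqref{Pi} gives
\begin{equation}\label{entropy}
\p_t\eta(\Pi)+\dv\big(\eta(\Pi)u\big)=\p_z\int_0^\Pi2a\,\eta'(a)\,da .
\end{equation}
For $q<\infty$, take $\eta(a)=|a|^q$ and integrate over $\R^3$.
\end{proof}

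\subsection{A priori estimates: the velocity on the axis}

\begin{lemma}\label{strain}
For a solution with data \eqref{data} and $0\le t<\min(1,T_*)$,
\[
\int_0^t\sup_z|\p_zu_z(s,0,z)|\,ds\le C_*\sqrt t .
\]
\end{lemma}

\begin{proof}
The vorticity is azimuthal, so \eqref{hardy} gives $\Omega\in C_tH^{m-2}\cap C^1_tH^{m-4}$. Take the curl of the momentum equation, and use \eqref{curl} and $\Delta(F\xi)=(LF)\xi$. This gives \eqref{Om}, with every term in $C_tH^{m-4}\subset C_tH^{-1}$.

The Biot--Savart law $u(y)=\frac1{4\pi}\int\Omega(x)\,\xi(x)\times\frac{y-x}{|y-x|^3}\,dx$ reads, at $y=ze_z$,
\[
u_z(t,0,z)=\frac1{4\pi}\int K(x-ze_z)\,\Omega(t,x)\,dx,\qquad K(x)=\frac{x_1^2+x_2^2}{|x|^3}.
\]
Now $|\p_zK|\le3|x|^{-2}$, and $|x|^{-2}$ lies in $L^{6/5}$ on the unit ball and in $L^2$ outside it. By H\"older's inequality,
\begin{equation}\label{bs}
\sup_z|\p_zu_z(t,0,z)|\le C\big(\|\Omega(t)\|_2+\|\Omega(t)\|_6\big).
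\end{equation}

\emph{Viscous case.} For azimuthal $F\xi\in C_c^\infty$ we have
\[
\langle LF,F\rangle=-\|\nabla F\|_2^2-2\pi\int_\R F(0,z)^2\,dz\le-\|\nabla F\|_2^2 .
\]
By \eqref{hardy} and density, the inequality holds for $F=\Omega$. Testing \eqref{Om} with $\Omega$ therefore gives
\[
\frac d{dt}\|\Omega\|_2^2+2\nu\|\nabla\Omega\|_2^2\le2\int\Pi^2\p_z\Omega\,dx\le\nu\|\nabla\Omega\|_2^2+\nu^{-1}\|\Pi_0\|_4^4 .
\]
Using $t\le1$, and \eqref{hardy} with $k=0$, we get
\[
\|\Omega(t)\|_2^2+\nu\int_0^t\|\nabla\Omega\|_2^2\,ds\le C\|u_0\|_{H^2}^2+C\nu^{-1}\|B_0\|_{H^1}^2\|\Pi_0\|_\infty^2 .
\]
The claim follows from \eqref{bs}, $\|\Omega\|_6\le C\|\nabla\Omega\|_2$ and the Cauchy--Schwarz inequality in time.

\emph{Inviscid case.} Adding \eqref{Pi} and \eqref{Om} shows that $\Omega+\Pi$ is transported by the volume-preserving flow of $u$. Hence $\|\Omega(t)\|_q\le\|\Omega_0\|_q+2\|\Pi_0\|_q$ for $q=2,6$, and the claim follows from \eqref{bs} and $t\le\sqrt t$.
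\end{proof}

\section{Singularity formation}\label{sing}

\subsection{Breakdown in finite time}\label{virial}

\begin{proof}[Proof of Theorem \ref{A}]
For $0\le t<T_*$ define
\begin{align*}
V(t)&=\int\Pi^2\Big(z+\frac43t\Pi\Big)^2dx+\frac29t^2\|\Pi_0\|_4^4\\
&=\int z^2\Pi^2\,dx+\frac83t\int z\Pi^3\,dx+2t^2\|\Pi_0\|_4^4 .
\end{align*}
The two expressions agree because $\|\Pi\|_4$ is conserved, and $V>0$ because $\Pi_0\not\equiv0$. Test \eqref{entropy} with $z^2$ for $\eta=a^2$, and with $z$ for $\eta=a^3$:
\begin{align*}
\frac d{dt}\int z^2\Pi^2\,dx&=2\int zu_z\Pi^2\,dx-\frac83\int z\Pi^3\,dx,\\
\frac d{dt}\int z\Pi^3\,dx&=\int u_z\Pi^3\,dx-\frac32\|\Pi_0\|_4^4 .
\end{align*}
In $V'$ all terms without $u_z$ cancel, and so
\[
V'=2\int u_z\Pi^2\Big(z+\frac43t\Pi\Big)dx\le2\|u\Pi\|_2\sqrt V .
\]
Integrating this inequality for $\sqrt V$, we obtain
\begin{equation}\label{key}
\frac{\sqrt2}3\|\Pi_0\|_4^2\,t\le\sqrt{V(t)}\le\|z\Pi_0\|_2+\int_0^t\|u\Pi\|_2\,ds .
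\end{equation}

If $\nu>0$, then $\|u\Pi\|_2\le\|u\|_6\|\Pi\|_3\le C\|\nabla u\|_2\|\Pi_0\|_3$. By \eqref{en}, the last integral is at most $C\|\Pi_0\|_3(Et/\nu)^{1/2}$. In case (ii), \eqref{en} gives $\|u\Pi\|_2\le E^{1/2}\|\Pi_0\|_\infty\le\frac13\|\Pi_0\|_4^2$. In both cases \eqref{key} fails for large $t$, so $T_*<\infty$. The last assertion follows from Remark \ref{example}.
\end{proof}

\subsection{The singularity on the axis}

\begin{proof}[Proof of Theorem \ref{B}]
On the axis $u_r=0$, so $\Pi(t,0,\cdot)$ is constant along the flow $\Phi(t,z)$ of the $C^1$ field $(u_z-2\Pi)(t,0,\cdot)$. Therefore
\[
\Pi(t,0,\Phi(t,z))=\Pi_0(0,z),\qquad\p_t\Phi(t,z)=u_z(t,0,\Phi(t,z))-2\Pi_0(0,z).
\]
Put $\phi(t)=\Phi(t,0)$, $\lambda(t)=\p_z\Phi(t,0)$ and $G(t)=\int_0^t\p_zu_z(s,0,\phi(s))\,ds$. Differentiating both identities at $z=0$ gives
\begin{equation}\label{lin}
\lambda(t)\,\p_z\Pi(t,0,\phi(t))=y_0,\qquad\lambda'=G'\lambda-2y_0,\qquad\lambda(0)=1 .
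\end{equation}

Set $G(t)=0$ for $t\ge T_*$. Since $y_0\ge4C_*^2\ge4$, Lemma \ref{strain} gives $|G|\le\frac12$ on $[0,1/y_0]$. As $2e^{-1/2}>1$, there is a unique $t_0<1/y_0$ with $2y_0\int_0^{t_0}e^{-G}ds=1$. The linear equation in \eqref{lin} has the solution
\[
\lambda(t)=e^{G(t)}\Big(1-2y_0\int_0^te^{-G(s)}ds\Big)=2y_0\int_t^{t_0}e^{G(t)-G(s)}ds\qquad(t<T_*).
\]
By the first identity in \eqref{lin}, $\lambda$ cannot vanish, so $T_*\le t_0$. The last integrand lies between $e^{-1}$ and $e$, and \eqref{rate} follows. Finally, by \eqref{Om}, $\p_t\Omega+u\cdot\nabla\Omega-\nu L\Omega$ is the continuous function $-2\Pi\p_z\Pi$. Its modulus at $(t,0,\phi(t))$ is at least $J_0/(3(t_0-t))$.
\end{proof}

\begin{remark}
The functional above equals $V=\int\!\int_0^\Pi2a(z+2at)^2\,da\,dx$, which explains why convection cannot prevent the breakdown. For $a>0$, the set $\{\Pi>a\}$ is carried by the incompressible field $u-2ae_z$. These sets must stay nested, although the Hall term drives them down at different speeds. Inequality \eqref{key} measures how much fluid motion is needed to hold them together, and \eqref{en} does not allow that much.
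\end{remark}

\end{document}
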